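# The third homology of the Monster is ℤ/24

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Johnson-Freyd's conjecture that $H^3(\mathbb M;U(1))\cong H^4(\mathbb M;\mathbb Z)$ is cyclic of order 24, generated by the moonshine anomaly. The open case was the prime 2. We show that the 2-primary part restricts isomorphically to the Dempwolff subgroup $2^5{\cdot}GL_5(2)$.

## 1. Introduction

The action of the Monster $\mathbb M$ on the moonshine module has an anomaly $\omega^\natural\in H^3(\mathbb M;U(1))\cong H^4(\mathbb M;\mathbb Z)$. The best previous results on this group that I know of are the following.

* **Johnson-Freyd** [JF, Theorem 1]: $\omega^\natural$ has order exactly 24.
* **Johnson-Freyd and Treumann** [JT2, §§1, 8]: $H^4(\mathbb M;\mathbb Z)$ is the direct sum of $\mathbb Z/24$ and an undetermined group of order dividing 4. This work uses machine computation.

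Johnson-Freyd conjectured that the whole group is $\mathbb Z/24$ [JF, Conjecture 2]. We prove this.

**Theorem A.** *The group $H^4(\mathbb M;\mathbb Z)$ is cyclic of order 24, generated by $\omega^\natural$. Hence $H_3(\mathbb M;\mathbb Z)\cong\mathbb Z/24$.*

The normalizer of a subgroup of $\mathbb M$ generated by an element of class 3C is $S_3\times Th$. The Thompson group $Th$ contains the Dempwolff group $D=2^5{\cdot}GL_5(2)$.

**Theorem B.** *The restriction maps*
$$H^4(\mathbb M;\mathbb Z)_{(2)}\longrightarrow H^4(Th;\mathbb Z)_{(2)}\longrightarrow H^4(D;\mathbb Z)_{(2)}$$
*are isomorphisms of cyclic groups of order 8.*

The main new point is the injectivity of the first map. It does not follow from transfer, since the index of $Th$ is divisible by $2^{31}$. Partial results on $Th$ are in [JT2, §8], and I claim no novelty for the bound on $H^4(D;\mathbb Z)$. It is proved below so that the upper bound at 2 uses no machine computation of cohomology.

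It is shown in [JF] that Conjecture 2 of that paper implies its Conjecture 3, which is therefore also settled.

**Corollary C.** *Every finite-dimensional complex representation of $\mathbb M$ has $c_2=0$ in $H^4(\mathbb M;\mathbb Z)$.*

**Method.** We adapt the strategy by which Johnson-Freyd and Treumann computed $H^4(Co_0;\mathbb Z)$ [JT1]. One restricts to a subgroup containing a Sylow subgroup and bounds its cohomology by a spectral sequence. Surplus classes are then excluded because they distinguish subgroups that are conjugate in the whole group. What remains is detected on a small subgroup.

They note that this strategy meets an obstacle for the Monster [JT1, §5]. Two choices overcome it. First, we work in $P=2^{5+10+20}.(S_3\times GL_5(2))$ instead of the involution centralizer $2^{1+24}.Co_1$. The spectral sequence then reduces to linear algebra over $GL_5(2)$ and the equations of the Grassmannian $Gr(2,5)$. Second, instead of comparing cyclic 2-subgroups, we compare the normalizers of two subgroups of order 3 in $P$. These normalizers together detect $H^3(P;\mathbb F_2)$, and both are conjugate in $\mathbb M$ into $S_3\times Th$.

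## 2. Conventions and quoted facts

Let $k=\mathbb F_4=\{0,1,\zeta,\bar\zeta\}$. Write
$$H^n(G)=H^n(G;k),\qquad h(G)=H^3(G;\mathbb Q/\mathbb Z)_{(2)}\cong H^4(G;\mathbb Z)_{(2)}.$$
If $H_2(G;\mathbb Z)=0$, the subgroup of $h(G)$ killed by 2 is $H^3(G;\mathbb F_2)$. We extend $\mathbb F_2$-modules to $k$ without changing notation. This commutes with Hom and Ext.

With 2-primary coefficients, restriction to a subgroup of odd index is injective, and taking invariants under a group of odd order is exact. We also use coprime action: centralizers and normalizers of cyclic subgroups of odd order map onto their counterparts modulo a normal 2-subgroup.

Suppose $t$ has order 3 and acts without nonzero fixed vectors on an elementary abelian 2-group $E$. Write $H^1(E)=E_+\oplus E_-$, where $t$ acts on $E_\pm$ by $\zeta^{\pm1}$. Then
$$H^1(E)^t=0,\qquad H^2(E)^t=E_+\otimes E_-,\qquad H^3(E)^t=S^3E_+\oplus S^3E_-. \tag{1}$$

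For an extension $1\to K\to G\to J\to1$ with $H^1(K)=0$, the Lyndon–Hochschild–Serre spectral sequence gives a natural exact sequence
$$H^3(J)\longrightarrow\ker\big(H^3(G)\to H^3(K)\big)\longrightarrow H^1(J;H^2(K)). \tag{2}$$
Call the second map the *symbol*. If the extension splits, the symbol map is onto, and a class vanishing on $K$ and on a complement is determined by its symbol.

Inflation–restriction gives the following.
$$\text{If } M^{J_0}=0,\text{ then } H^1(C_2\times J_0;M)\to H^1(J_0;M)\text{ is injective.} \tag{3}$$

We use these standard facts about sporadic groups [ATLAS, GLS, Li].

* **(S1)** $|\mathbb M|_2=2^{46}$ and $|Th|_2=2^{15}$. Both groups have trivial Schur multiplier. Every involution of $\mathbb M$ is a square.
* **(S2)** An involution central in a Sylow 2-subgroup of $\mathbb M$ has centralizer $2^{1+24}_+.Co_1$. The 2-rank of $Co_1$ is 11.
* **(S3)** $\mathbb M$ has a subgroup $P=2^{5+10+20}.(S_3\times GL_5(2))$. Thus $P$ has odd index, and has normal subgroups $Z<Y<U=O_2(P)$ of orders $2^5,2^{15},2^{35}$ with elementary abelian successive quotients.
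* **(S4)** An element of order 31 in $\mathbb M$ has centralizer $31\times S_3$. If $t$ has order 3 in this centralizer, then $N_{\mathbb M}(\langle t\rangle)\cong S_3\times Th$.
* **(S5)** An element of order 7 in $\mathbb M$ has centralizer $7\times He$ or $7^{1+4}{:}2A_7$. Here $|He|_2=2^{10}$, $|He|_3=27$ and $|2A_7|_2=2^4$. An element of order 7 in $Th$ has centralizer of order $2^3\cdot3\cdot7^2$.
* **(S6)** Up to conjugacy, the maximal subgroups of odd index in $Th$ are $2^5{\cdot}GL_5(2)$ and $2^{1+8}_+.A_9$.

We also use these facts about linear groups and their natural modules.

* **(L1)** $GL_5(2)$ is simple with trivial Schur multiplier. Its irreducible modules of dimension at most 10 in characteristic 2 are the exterior powers of $\mathbb F_2^5$ [ATLAS, JLPW].
* **(L2)** $H^1(GL_5(2);\mathbb F_2^5)=0$ and $H^2(GL_5(2);\mathbb F_2^5)=\mathbb F_2$ [Be, De]. The same holds for the dual module.
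* **(L3)** $H^1(GL_3(2);\mathbb F_2^3\otimes\mathbb F_2^3)=\mathbb F_2$. This is $\operatorname{Ext}^1$ between the two 3-dimensional simple modules [Er].
* **(L4)** $GL_n(2)$ has no nonzero homogeneous polynomial invariants of degree $d$ with $0<d<2^{n-1}$ (Dickson; see [AM]).

## 3. The group $GL_5(2)$

Let $V=\mathbb F_2^5$ and $L=GL(V)$, and put
$$W=\Lambda^2V,\qquad A=W^*\cong\Lambda^3V.$$
Write $V=V_2\oplus V_3$ with $V_2=\langle e_1,e_2\rangle$ and $V_3=\langle e_3,e_4,e_5\rangle$. Put $G_i=GL(V_i)$, and write $G_2=\langle\tau,\sigma\rangle$ with $\tau$ of order 3 and $\sigma$ of order 2.

The stabilizer of $w=e_1\wedge e_2$ is the parabolic subgroup
$$\Pi=N\rtimes\Pi_0,\qquad N=\operatorname{Hom}(V_3,V_2),\qquad \Pi_0=G_2\times G_3,$$
of index 155. Under $\Pi_0$ we have
$$A=A_0\oplus A_1\oplus A_2,\qquad A_i=\Lambda^iV_2\otimes\Lambda^{3-i}V_3.$$
These summands are absolutely irreducible of dimensions 1, 6 and 3, and $A_2\cong V_3$. The subspaces $A_2\subset A_1\oplus A_2$ are $\Pi$-stable. The vector $a_0=e_3\wedge e_4\wedge e_5$ spanning $A_0$ is not fixed by $N$.

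### 3.1. Homomorphisms and extensions

**Lemma 1.** *We have $\operatorname{Hom}_L(V^*,A\otimes A)=0$. The space $\operatorname{Hom}_L(V,A\otimes A)$ is spanned by the map $\mu$ given by*
$$\mu(v)(x,y)=v\wedge x\wedge y\qquad(x,y\in W).$$

*Proof.* Since $w$ generates $W$, evaluation at $w$ embeds $\operatorname{Hom}_L(M,A\otimes A)$ in $\operatorname{Hom}_{\Pi_0}(M,A)$. The latter has dimension 0 for $M=V^*$ and dimension 1 for $M=V$. ∎

**Lemma 2.** *(a) A nonzero class in $H^1(\Pi;A)$ is nonzero on $\langle g\rangle$ for each transvection $g\in G_3$.*

*(b) $H^1(L;A)=0$.*

*Proof.* Work over $\mathbb F_2$. We first show that the restriction
$$r:H^1(\Pi;A)\to H^1(\langle\tau\rangle\times G_3;A)=H^1(G_3;A_0\oplus A_2)=H^1(G_3;A_2)$$
is injective. A class in its kernel gives an affine action of $\Pi$ on an $A$-torsor, with a point $p$ fixed by $\langle\tau\rangle\times G_3$. The function $f(n)=np-p$ is a cocycle on $N$, equivariant for $\langle\tau\rangle\times G_3$.

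Its $A_0$-component is a $\tau$-invariant homomorphism on $N$, so it is zero. Its $A_1$-component is therefore an equivariant homomorphism. There is a $\Pi_0$-isomorphism $\theta:N\to A_1$,
$$\theta(n)=n(e_3)\wedge e_4\wedge e_5+e_3\wedge n(e_4)\wedge e_5+e_3\wedge e_4\wedge n(e_5).$$
So the $A_1$-component of $f(n)$ is $\theta(\lambda\circ n)$ for some $\lambda\in\mathbb F_2[\tau]\subset\operatorname{End}(V_2)$, where $\mathbb F_2[\tau]\cong\mathbb F_4$.

Take $n$ with $e_3\mapsto e_1$, $e_4\mapsto e_2$, $e_5\mapsto0$. It is an involution in $\Pi$, so the cocycle identity gives
$$0=n\cdot f(n)+f(n)=(\lambda e_1\wedge e_2+e_1\wedge\lambda e_2)\wedge e_5=\operatorname{tr}(\lambda)\,e_1\wedge e_2\wedge e_5.$$
Hence $\lambda\in\mathbb F_2$. After replacing $p$ by $p+\lambda a_0$, we may assume that $f$ takes values in $A_2$. Then $f$ is a $\tau$-invariant homomorphism, so $f=0$.

Thus $p$ is fixed by the normal subgroup $N\rtimes(\langle\tau\rangle\times G_3)$. That subgroup fixes no nonzero vector of $A$, so $p$ is its only fixed point. Therefore $\Pi$ fixes $p$, and $r$ is injective.

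A nonzero class in $H^1(G_3;A_2)$ gives an affine action on eight points with no fixed point. An element of order 7 has orbits of lengths 1 and 7, so this action is transitive. Its point stabilizers have order 21, so no involution fixes a point. Since $A_2$ is a $G_3$-summand of $A$, this proves (a).

The inflation map $H^1(G_3;A_2)\to H^1(\Pi;A)$ is a right inverse of $r$, and so is onto. Thus every class in $H^1(\Pi;A)$ vanishes on $\langle\sigma\rangle$. All transvections are conjugate in $L$, so a class from $H^1(L;A)$ also vanishes on the transvections of $G_3$. By (a) it vanishes on $\Pi$, which has odd index. This proves (b). ∎

Write $M(\zeta)$ and $M(\bar\zeta)$ for the eigenspaces of $\tau$ on a $kL$-module $M$.

**Lemma 3.** *Restriction and projection give an injection*
$$H^1(L;A\otimes A)\longrightarrow H^1\big(G_3;A(\bar\zeta)\otimes A(\zeta)\big).$$

*Proof.* The source is $\operatorname{Ext}^1_L(W,A)$, and the map takes an extension to its $\zeta$-eigenspace. We first show, working over $\mathbb F_2$, that the source has dimension at most one.

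Let $0\to A\to E\to W\to0$ be an extension. Let $g\in G_3$ act as a transvection on $V'=\langle e_3,e_4\rangle$ and trivially on $V''=\langle e_1,e_2,e_5\rangle$. The connecting map $W^g\to H^1(\langle g\rangle;A)$ is $GL(V'')$-equivariant. In the decomposition
$$A=\Lambda^3V''\oplus(V'\otimes\Lambda^2V'')\oplus(\Lambda^2V'\otimes V''),$$
the middle summand is free over $\langle g\rangle$. Hence $H^1(\langle g\rangle;A)\cong\mathbb F_2\oplus V''$. The connecting map therefore kills $\Lambda^2V''\cong V''^*$, which contains $w$.

So $w$ has a $g$-fixed lift to $E$. By Lemma 2(a) it has a $\Pi$-fixed lift, which is unique because $A^\Pi=0$. Translating by $L$ gives a canonical lift $\ell(x)$ of every nonzero decomposable $x\in W$. Put $\ell(0)=0$.

For independent $a,b,c\in V$, the element
$$\ell(a\wedge b)+\ell(a\wedge c)+\ell(a\wedge(b+c))\in A$$
is fixed by the stabilizer of the flag $\langle a\rangle\subset\langle a,b,c\rangle$. It therefore equals $\epsilon(E)\,a\wedge b\wedge c$, with $\epsilon(E)\in\mathbb F_2$ independent of $a,b,c$. The invariant $\epsilon$ is additive under Baer sum. If $\epsilon(E)=0$, then $(a,b)\mapsto\ell(a\wedge b)$ is bilinear and alternating, so it splits $E$. This proves the bound.

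It now suffices to exhibit one extension whose $\zeta$-eigenspace does not split. Let $F_d(V)$ be the space of polynomial functions $V\to\mathbb F_2$ of degree at most $d$. Since $F_d/F_{d-1}\cong\Lambda^dV^*$, the module $E=F_3(V)/F_1(V)$ is an extension of $W$ by $A$.

The $\zeta$-eigenspace in the $k$-valued functions on $V_2$ is spanned by one linear function. Hence $E(\zeta)\cong F_2(V_3)/F_0(V_3)$, which is the polarization sequence
$$0\to V_3^*\to S^2V_3^*\to\Lambda^2V_3^*\to0.$$
A $G_3$-equivariant section over $\mathbb F_2$ would have to send each nonzero $x\wedge y$ to $x^2+xy+y^2$, the only lift fixed by its stabilizer. This rule is not additive. For a basis $x,y,z$, its values at $x\wedge y$, $x\wedge z$ and $x\wedge(y+z)$ sum to $x^2$. ∎

### 3.2. Cohomology in degree three

**Lemma 4.** *(a) Restriction maps $H^3(L)$ isomorphically onto $\ker(H^3(\Pi)\to H^3(\Pi_0))$.*

*(b) $|h(L)|\le4$.*

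By the inverse-transpose automorphism, (a) also holds for the stabilizer of a 3-space and its Levi subgroup.

*Proof.* (a) Apply (1) to $N$ and $\tau$. Here $N_\pm\cong V_3$, so $H^3(N)^{\Pi_0}=0$ by (L4). Thus every class in $H^3(\Pi)$ vanishes on $N\langle\tau\rangle$. By (2), (3) and (L3), the kernel in (a) has dimension at most one.

It also follows that every class in $H^3(L)$ vanishes on the unipotent radical of the stabilizer of any 2-space or 3-space. A Sylow 2-subgroup of $\Pi_0$ is $C_2\times D_8$. Its mod 2 cohomology is detected on its two maximal elementary abelian subgroups [AM]. In terms of matrix units, these are
$$\langle1+E_{12},1+E_{34},1+E_{35}\rangle,\qquad\langle1+E_{12},1+E_{35},1+E_{45}\rangle.$$
They lie in the unipotent radicals of the stabilizers of $\langle e_1,e_3\rangle$ and $\langle e_1,e_3,e_4\rangle$ respectively. Hence $H^3(L)$ embeds in the kernel in (a).

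It remains to see that $H^3(L)\ne0$. As in [JT1], we use the fractional Pontryagin class. The real permutation representation of $L$ on the 32 vectors of $V$ is spin, by (L1). Its class $\frac{p_1}2\in H^4(L;\mathbb Z)$ reduces to $w_4$ modulo 2.

An involution with Jordan blocks of sizes $2,2,1$ acts with 12 transpositions. On the subgroup it generates, $w_4=\binom{12}{4}x^4\neq0$, where $x$ generates $H^1(C_2;\mathbb F_2)$. So $h(L)\neq0$, and hence $H^3(L)\ne0$.

(b) Write $h(\Pi)=h(\Pi_0)\oplus h'$, where $h'$ is the kernel of restriction to $\Pi_0$. By (a), the composite $h(L)\to h(\Pi)\to h'$ is injective on elements of order 2. It is therefore injective.

For an elementary abelian 2-group $E$, we have $H^1(E;\mathbb Q/\mathbb Z)=E^*$ and $H^2(E;\mathbb Q/\mathbb Z)=\Lambda^2E^*$. The module $h(E)$ has a natural filtration with factors $E^*$, $\Lambda^2E^*$ and $\Lambda^3E^*$ [JT1, Lemma 4.4]. The spectral sequence for $N\langle\tau\rangle\trianglelefteq\Pi$ gives
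$$|h'|\le\big|H^1(\langle\sigma\rangle\times G_3;(\Lambda^2N^*)^\tau)\big|\cdot\big|h(N)^{\Pi_0}\big|.$$

Over $k$ we have $(\Lambda^2N^*)^\tau\cong V_3\otimes V_3$, so the first factor is at most 2 by (3) and (L3). Neither $N^*$ nor $\Lambda^2N^*$ has nonzero $\Pi_0$-invariants. Over $k$, the space $(\Lambda^3N^*)^\tau=\Lambda^3N_+\oplus\Lambda^3N_-$ consists of two lines interchanged by $\sigma$. So the second factor is also at most 2. ∎

**Lemma 5.** *Let $1\to V\to D\to L\to1$ be an extension inducing the natural action. Then inflation $H^3(L)\to H^3(D)$ is injective, and $|h(D)|\le8$.*

*Proof.* The differentials that could hit $H^3(L)$ come from $H^1(L;V^*)$ and $(S^2V^*)^L$. Both vanish, by (L2) and (L4).

With $\mathbb Q/\mathbb Z$-coefficients, the 2-primary terms of total degree 3 are
$$h(L),\qquad H^2(L;V^*),\qquad H^1(L;A),\qquad h(V)^L.$$
Their orders are at most $4,2,1,1$, by Lemma 4, (L2), Lemma 2 and the filtration of $h(V)$ respectively. ∎

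### 3.3. The Grassmannian

Regard $S^\bullet A$ as the polynomial ring on $W$, with coordinates $x_{ij}$. Let $\mathrm{Pf}_j$ be the Pfaffian of the alternating matrix $(x_{ij})$ with row and column $j$ deleted. The five Pfaffians span a submodule $B\cong V$ of $S^2A$.

This is the only submodule of $S^2A$ isomorphic to $V$. Indeed, polarization $S^2A\to A\otimes A$ has kernel isomorphic to $A$, so $\operatorname{Hom}_L(V,S^2A)$ has dimension at most one by Lemma 1.

We use two classical facts, valid in every characteristic. First, $B$ generates the ideal of the cone of decomposable bivectors, since the Pfaffians are the Plücker relations. Second, the five relations $\sum_jx_{ij}\mathrm{Pf}_j=0$ form a basis of the linear syzygies [BE]. Thus
$$R:=\ker(A\otimes B\to S^3A)\cong V^*. \tag{4}$$

**Lemma 6.** *The module $S^3A/AB$ has no nonzero $L$-invariants.*

*Proof.* Let the cubic form $F$ represent an invariant. Then $f(x,y)=F(x\wedge y)$ is an $L$-invariant polynomial in two vectors. Treat their coordinates $x_i,y_i$ as indeterminates, and put
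$$p(a,b)=f(x+ae_1,y+be_1)=F(x\wedge y+a\,e_1\wedge y+b\,x\wedge e_1).$$
This has degree at most 3 in $(a,b)$. Invariance under the transvections $v\mapsto v+v_ie_1$ gives
$$p(a+x_i,b+y_i)=p(a,b)\qquad(i=2,3,4,5).$$

The top homogeneous part of $p$ is therefore killed by each $x_i\partial_a+y_i\partial_b$, and hence by $\partial_a$ and $\partial_b$. So it is a polynomial in $a^2$ and $b^2$. It follows that
$$p(a,b)-p(0,0)=\lambda_1a^2+\lambda_2b^2+\lambda_3a+\lambda_4b.$$
This expression vanishes at the four points $(x_i,y_i)$. The matrix with rows $(x_i^2,y_i^2,x_i,y_i)$ has nonzero determinant, so every $\lambda_j$ is zero.

Thus $f$ is independent of $x_1,y_1$, and by symmetry it is independent of every coordinate. So $f=0$ and $F\in AB$. ∎

## 4. The subgroup $P$

Let $Z<Y<U<P$ be as in (S3), and put $X=U/Y$. Let $T$ be the irreducible 2-dimensional $\mathbb F_2S_3$-module. The following structure is known. We derive it from (S1)–(S5) because the distinction between each module and its dual matters.

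**Lemma 7.** *There is a subgroup $\Sigma=\langle t,s\rangle\cong S_3$ of $P$, with $t^3=s^2=1$, such that the following hold.*

*(a) We have $N_{\mathbb M}(\langle t\rangle)=\Sigma\times Th$ and $N_P(\langle t\rangle)=\Sigma\times D$, where $D=P\cap Th$ is the Dempwolff group. Moreover $D\cap U=C_U(t)=Z$, and we may identify $Z=V$, $D/Z=L$ and $P/U=\Sigma\times L$.*

*(b) As $P$-modules, $Y/Z\cong T\otimes V^*$ and $X\cong T\otimes W$.*

*(c) The group $U/Z$ is nonabelian, and $Z\le[U,U]$.*

*Proof.* (a) Let $g\in P$ have order 31. The group $C_P(g)$ maps onto $S_3\times31$ in $P/U$. By (S4), $C_U(g)=1$ and $C_{\mathbb M}(g)=\langle g\rangle\times\Sigma\le P$, where $\Sigma$ maps isomorphically onto the factor $S_3$ of $P/U$.

The direct factor $S_3$ of $N_{\mathbb M}(\langle t\rangle)$ centralizes $g$, so it equals $\Sigma$. Hence $N_P(\langle t\rangle)=\Sigma\times D$, where $D\cap U=C_U(t)$ and $D/C_U(t)\cong GL_5(2)$.

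The element $g$ acts irreducibly on $Z$. So $U$ centralizes $Z$, the factor $GL_5(2)$ acts as $GL(Z)$, and $\Sigma$ acts trivially. Since $|Th|_2=2^{15}$, we get $C_U(t)=Z$. By (S6), $D$ is the Dempwolff group.

(b) Both $t$ and $g$ act without fixed points on $U/Z$. So each $P$-chief factor of $U/Z$ is $T\otimes M$, with $M$ a nontrivial irreducible $L$-module. By (L1), $Y/Z$ is a single such factor, with $\dim M=5$.

An element of order 7 has a 2-dimensional fixed space on $V$ and on $V^*$. If $X$ had two chief factors, such an element would centralize a subgroup of $U$ of order $2^{2+4+8}$, contrary to (S5). So $X$ is $T\otimes W$ or $T\otimes W^*$.

Choose $1\ne z\in Z$ central in a Sylow 2-subgroup of $P$. Put $Q=O_2(C_{\mathbb M}(z))\cong2^{1+24}_+$ and $P_z=C_P(z)$. Then $Q\trianglelefteq P_z$. The $P_z$-chief factors of $O_2(P_z)/\langle z\rangle$ are:

* $V/\langle z\rangle$, from $Z$;
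* factors of dimensions 2 and 8, from $Y/Z$;
* factors of dimensions 8 and 12, from $X$;
* $(V/\langle z\rangle)^*$, from the unipotent radical of the stabilizer $L_z$.

The composition factors of $Q/\langle z\rangle$ therefore have dimensions $4+4+8+8$ or $4+8+12$. The commutator form makes this module self-dual, which excludes the second possibility.

It follows that $Z\le Q$ and $|Q\cap U|=2^{21}$. Also, the images of $Q\cap Y$ in $Y/Z$ and of $Q\cap U$ in $X$ are 8-dimensional $P_z$-submodules. So in both cases the $L$-module $M$ has a 4-dimensional $L_z$-submodule. The modules $V$ and $W^*$ have none: under $L_z$ they have length two, with simple socles of dimensions 1 and 6. This proves (b).

(c) The group $U/(Q\cap U)$ embeds in $Co_1$ and has $P_z$-chief factors of dimensions 2 and 12. If it were abelian, squaring would induce a homomorphism between these factors, necessarily zero. The group would then be elementary abelian of rank 14, contrary to (S2). So $U/Z$ is nonabelian.

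Abelian subgroups of $Q$ have order at most $2^{13}$, so $Q\cap U$ is nonabelian. Thus $z\in[U,U]$, and $Z\le[U,U]$ by irreducibility. ∎

Lift $\tau\in G_2$ and an element of order 7 in $G_3$ to commuting elements $\tau,c\in D$ of orders 3 and 7. Put
$$u=t\tau.$$

**Lemma 8.** *The subgroups $\langle u\rangle$ and $\langle t\rangle$ are conjugate in $\mathbb M$.*

*Proof.* We have $|C_U(c)|=2^{2+4+2}$, so $C_{\mathbb M}(c)\cong7\times He$ by (S5). Let $S$ be a Sylow 3-subgroup of this centralizer containing $E=\langle t,\tau\rangle$. Then $|S|=27$, so $S$ normalizes $E$.

The common centralizer of $c$ and $t$ is $\langle t\rangle\times C_{Th}(c)$, whose order has 3-part 9. Hence $S$ does not centralize $t$, and so does not normalize $\langle t\rangle$. The $S$-orbit of $\langle t\rangle$ thus contains three of the four subgroups of order 3 in $E$. It therefore contains $\langle t\tau\rangle$ or $\langle t^{-1}\tau\rangle$, and these two are conjugate under $s$. ∎

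Put
$$\Gamma=P/Y=X\rtimes(\Sigma\times L),$$
where the complement is the image of $\Sigma\times D$. Then $N_P(\langle u\rangle)$ maps onto
$$N_\Gamma(\langle u\rangle)=X^u\rtimes\Delta,\qquad\Delta=(\langle t,\tau\rangle\rtimes\langle s\sigma\rangle)\times G_3.$$
Here $\Delta/\langle u\rangle\cong S_3\times G_3$. As modules for this quotient, Lemma 7 gives
$$Z^u\cong V_3,\qquad(Y/Z)^u\cong T,\qquad X^u\cong T\otimes V_3. \tag{5}$$

**Lemma 9.** *A nonzero class in $H^3(N_\Gamma(\langle u\rangle))$ that vanishes on $\Delta$ has nonzero inflation to $N_P(\langle u\rangle)$.*

*Proof.* Dividing by $\langle u\rangle$ does not change mod 2 cohomology. Put
$$H=N_P(\langle u\rangle)/\langle u\rangle,\qquad\bar H=N_\Gamma(\langle u\rangle)/\langle u\rangle.$$
By (5), $|H|=2^{15}\cdot63$, and the $H$-chief factors of $O_2(H)$ have orders $2^3,2^2,2^6$. In particular, $H$ has no central involution.

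By Lemma 8, $H$ embeds in $N_{\mathbb M}(\langle u\rangle)/\langle u\rangle\cong C_2\times Th$. Since $H$ has no central involution, it projects injectively to $Th$, and its image has odd index. For the same reason, the image does not lie in $2^{1+8}_+.A_9$.

By (S6), $H$ is therefore isomorphic to a subgroup of index 155 in $D$. Such a subgroup is the preimage of a parabolic subgroup $\Pi'<L$ stabilizing a 2-space or a 3-space.

The surjections $H\to\bar H$ and $H\to\Pi'$ have the same kernel. Indeed, for each kernel $K$, the quotient $O_2(H)/K$ is a chief factor of order $2^6$. Two distinct such kernels would force $|O_2(H)|\ge2^{12}$, whereas $|O_2(H)|=2^{11}$.

We obtain an isomorphism $\bar H\cong\Pi'$ compatible with the maps from $H$. It takes $\Delta/\langle u\rangle$ to a Levi subgroup, because each is the normalizer of a Sylow 3-subgroup of the solvable radical.

By Lemma 4(a), the given class is then the restriction to $\Pi'$ of a nonzero class on $L$. That class is nonzero on $D$ by Lemma 5. It remains nonzero on the odd-index subgroup $H$. ∎

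## 5. The cohomology of $U$

Put $\bar U=U/Z$. Write $H^1(X)=A_+\oplus A_-$ as in (1). Both summands are isomorphic to $A$ as $L$-modules, and $H^2(X)^t=A_+\otimes A_-$.

**Lemma 10.** *(a) $H^1(\bar U)^t=0$.*

*(b) Inflation $H^2(X)^t\to H^2(\bar U)^t$ is injective. Every $L$-composition factor of its cokernel is $V^*$.*

*(c) $H^3(\bar U)^t$ has no nonzero $L$-invariants.*

*Proof.* Use the spectral sequence of the central extension $Y/Z\to\bar U\to X$. Write $H^1(Y/Z)=B_+\oplus B_-$, where $t$ acts on $B_\pm\cong V$ by $\zeta^{\pm2}$.

The transgression is nonzero because $\bar U$ is nonabelian. It is therefore injective, since $H^1(Y/Z)$ is irreducible under $\Sigma\times L$. Comparing eigenvalues of $t$ shows that it maps $B_\pm$ into $S^2A_\pm$. By §3.3, the image is the span of the Pfaffians.

Thus $(E_2,d_2)=\mathcal K_+\otimes\mathcal K_-$. Each factor is a copy of the complex
$$\mathcal K^{p,q}=S^pA\otimes S^qB,$$
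whose differential is the derivation extending $B\hookrightarrow S^2A$. The element $t$ acts on $\mathcal K_\pm^{p,q}$ by $\zeta^{\pm(p+2q)}$. Apart from $k$ in degree zero, the cohomology of $\mathcal K$ in total degree at most 3 is as follows.

| $(p,q)$ | cohomology | $p+2q \bmod 3$ |
|---|---|---|
| $(1,0)$ | $A$ | 1 |
| $(0,1)$ | $0$ | 2 |
| $(2,0)$ | $S^2A/B$ | 2 |
| $(1,1)$ | $R\cong V^*$ | 0 |
| $(0,2)$ | the span of squares, $\cong V$ | 1 |
| $(3,0)$ | $S^3A/AB$ | 0 |
| $(2,1)$ | not needed | 1 |
| $(1,2)$ | not needed | 2 |
| $(0,3)$ | $0$ | 0 |

The entry $(1,1)$ is (4). The entries with $p=0$ hold because an element of $S^qB$ is a cocycle exactly when all its partial derivatives vanish.

By the Künneth formula, the only nonzero $t$-invariant terms of $E_3$ in total degrees 1, 2 and 3 are
$$(E_3^{2,0})^t=A_+\otimes A_-,\qquad(E_3^{1,1})^t\cong(V^*)^{\oplus2},$$
$$(E_3^{3,0})^t\cong(S^3A/AB)^{\oplus2},\qquad(E_3^{1,2})^t\cong(A\otimes V)^{\oplus2}.$$
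None of these receives a nonzero later differential, so each $E_\infty$-term is a submodule of the displayed term. Parts (a) and (b) follow. Part (c) follows from Lemma 6 and $(A\otimes V)^L=\operatorname{Hom}_L(W,V)=0$. ∎

From now on, $E_r^{p,q}$ denotes the $t$-invariant part of the spectral sequence of the central extension $Z\to U\to\bar U$:
$$E_2^{p,q}=H^p(\bar U)^t\otimes S^qV^*\ \Longrightarrow\ H^{p+q}(U)^t. \tag{6}$$
The column $p=1$ is zero. Since $Z\le[U,U]$, the transgression $d_2:V^*\to H^2(\bar U)^t$ is injective. Consequently the kernel of $d_2$ on $S^2V^*$ is the span of squares, and
$$H^1(U)^t=0,\qquad E_3^{0,2}\cong V^*,\qquad d_2(E_2^{0,2})\cong\Lambda^2V^*=A. \tag{7}$$

**Lemma 11.** *Inflation $H^2(X)^t\to H^2(U)^t$ is injective. Every $L$-composition factor of its cokernel is $V^*$.*

*Proof.* The kernel of $H^2(\bar U)^t\to H^2(U)^t$ is $d_2(V^*)\cong V^*$. By Lemma 1 it meets $A_+\otimes A_-$ trivially. The cokernel of the same map embeds in $E_3^{0,2}\cong V^*$. Now apply Lemma 10(b). ∎

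## 6. Detection on two normalizers

**Proposition 12.** *A class $\alpha\in H^3(P)$ that vanishes on both $N_P(\langle t\rangle)$ and $N_P(\langle u\rangle)$ is zero.*

*Proof.* Put $a=\alpha|_U$. It is invariant under $\Sigma\times L$. Multiplication $m:Z\times U\to U$ is a homomorphism. Let
$$\varphi\in H^1(Z)\otimes H^2(U)=\operatorname{Hom}(V,H^2(U))$$
be the corresponding Künneth component of $m^*a$. It is an $L$-homomorphism with values in $H^2(U)^t$.

**Step 1: $\varphi=0$.** By Lemma 11, $\varphi$ takes values in $H^2(X)^t=A_+\otimes A_-$. By Lemma 1, $\varphi=\lambda\mu$ for some $\lambda\in k$.

The map $m$ sends $Z^u\times C_U(u)$ into $C_U(u)$, where $\alpha$ vanishes. So $\varphi(z)$ vanishes on $C_U(u)$ for every $z\in Z^u=V_3$.

Restriction $H^1(X)\to H^1(X^u)$ is projection onto the $u$-fixed part. In degree 2 it therefore induces the projection
$$H^2(X)^t=A\otimes A\longrightarrow A(\bar\zeta)\otimes A(\zeta)=H^2(X^u)^t. \tag{8}$$
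Let $\varepsilon,\bar\varepsilon\in V_2\otimes k$ be eigenvectors of $\tau$ for $\zeta,\bar\zeta$. Then $W(\zeta)=\varepsilon\wedge V_3$ and $W(\bar\zeta)=\bar\varepsilon\wedge V_3$. The image of $\mu(z)$ under (8) is the form
$$(\varepsilon\wedge v,\ \bar\varepsilon\wedge v')\longmapsto z\wedge\varepsilon\wedge v\wedge\bar\varepsilon\wedge v'.$$
It is nonzero for $0\ne z\in V_3$.

So if $\lambda\neq0$, the kernel of inflation $H^2(X^u)\to H^2(C_U(u))$ contains a copy of $V_3$, as a module for the preimage of $G_3$ in $C_P(u)$. By the five-term exact sequence, this kernel is a subquotient of $H^1(C_Y(u))$. By (5), every composition factor of the latter is trivial or $V_3^*$. Since $V_3\not\cong V_3^*$, we conclude that $\lambda=0$.

**Step 2: $a=0$.** Use the filtration from (6). By (L4), $a|_Z=0$. The column $p=1$ vanishes, so $a$ has filtration at least 2.

Its image in $E_\infty^{2,1}$ is $L$-invariant. By (7) and $H^1(L;A)=0$, this image has an $L$-invariant representative
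$$\psi\in E_2^{2,1}=\operatorname{Hom}(V,H^2(\bar U)^t).$$
The homomorphism $m$ is a map from the extension $Z\to Z\times U\to U$ to the extension $Z\to U\to\bar U$. By naturality, $\varphi$ is the composite of $\psi$ with inflation to $U$. Step 1 then shows that $\psi$ maps $V$ into the kernel of this inflation. That kernel is isomorphic to $V^*$, so $\psi=0$.

Hence $a$ is an $L$-invariant element of
$$E_\infty^{3,0}=H^3(\bar U)^t/d_3(E_3^{0,2}).$$
By (7), the denominator is $0$ or $V^*$. Since $H^1(L;V^*)=0$, the class $a$ lifts to an $L$-invariant element of $H^3(\bar U)^t$. Lemma 10(c) gives $a=0$.

**Step 3: $\alpha$ is inflated from $\Gamma$.** Put $J=\langle s\rangle\times L$. Compare the sequences (2) for the extensions
$$U\langle t\rangle\to P\to J,\qquad X\langle t\rangle\to\Gamma\to J.$$
Both kernels have $H^1=0$, and $\alpha$ vanishes on $U\langle t\rangle$ by Step 2.

Let $C$ be the cokernel in Lemma 11. Then $C^L=0$, and $H^1(L;C)=0$ by (L2). So $H^1(J;C)=0$ by (3), and
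$$H^1(J;H^2(X)^t)\longrightarrow H^1(J;H^2(U)^t)$$
is onto. The second extension splits, so its symbol map is onto as well. Exactness of (2) now shows that $\alpha$ is the inflation of a class $\beta\in H^3(\Gamma)$ vanishing on $X\langle t\rangle$.

Inflation $H^3(\Sigma\times L)\to H^3(\Sigma\times D)$ is injective, by Lemma 5, (L1) and the Künneth formula. Since $\alpha$ vanishes on $\Sigma\times D$, the class $\beta$ vanishes on $\Sigma\times L$.

**Step 4: $\beta=0$.** Suppose not. Then its symbol is nonzero. Since $(A\otimes A)^L=\operatorname{Hom}_L(W,W^*)=0$, (3) shows that the symbol stays nonzero in $H^1(L;A\otimes A)$. By Lemma 3 and (8), it has nonzero image in $H^1(G_3;H^2(X^u)^t)$.

That image is the symbol of the restriction of $\beta$ to $X^u\rtimes(\langle t\rangle\times G_3)$, a subgroup of $N_\Gamma(\langle u\rangle)$. Thus $\beta$ is nonzero on $N_\Gamma(\langle u\rangle)$. It vanishes on $\Delta\le\Sigma\times L$. By Lemma 9, $\alpha$ is nonzero on $N_P(\langle u\rangle)$, a contradiction.

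So $\beta=0$, and hence $\alpha=0$. ∎

## 7. Proofs of the theorems

**Proof of Theorem B.** Suppose $\alpha\in H^3(\mathbb M)$ vanishes on $Th$. The involution $s$ is a square in $\mathbb M$, and restriction $H^3(C_4)\to H^3(C_2)$ is zero. So $\alpha$ vanishes on $\langle s\rangle$, and hence on $\Sigma$.

Since $H^1(Th)=H^2(Th)=0$, the Künneth formula shows that $\alpha$ vanishes on $\Sigma\times Th=N_{\mathbb M}(\langle t\rangle)$. By Lemma 8, it also vanishes on the conjugate subgroup $N_{\mathbb M}(\langle u\rangle)$. Proposition 12 gives $\alpha|_P=0$. As $P$ has odd index, $\alpha=0$.

Thus $H^3(\mathbb M;\mathbb F_2)\to H^3(Th;\mathbb F_2)$ is injective. Both groups have trivial Schur multiplier, so this is the map $h(\mathbb M)\to h(Th)$ on the subgroups killed by 2. Hence $h(\mathbb M)\to h(Th)$ is injective. Since $D$ has odd index in $Th$, we obtain
$$h(\mathbb M)\hookrightarrow h(Th)\hookrightarrow h(D).$$
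The last group has order at most 8, by Lemma 5. The first contains $3\omega^\natural$, which has order 8 by [JF, Theorem 1]. So all three groups are cyclic of order 8, and both maps are isomorphisms. ∎

**Proof of Theorem A.** By the result of [JT2] quoted in §1, the odd part of $H^4(\mathbb M;\mathbb Z)$ has order 3. By Theorem B, the 2-part has order 8. The group therefore has order 24, and $\omega^\natural$ generates it. Its Pontryagin dual is $H_3(\mathbb M;\mathbb Z)$. ∎
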